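\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage,times}
\usepackage{listings}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Exp}{{\mathbb E}}
\DeclareMathOperator{\Reverse}{Reverse}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\smallo}{\mathrm{o}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\lstlistingname}{Algorithm}
\begin{document}

\title{Unidirectional Streaming Complexity of Reversal\\
when the Output Can Be Overwritten}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fran\c{c}ois, Jain and Magniez proved that reversing $n$ bits in $p$
unidirectional passes, from a read-only stream to a write-only stream, takes
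space $\Theta(n/p)$ when each output cell is written once. They asked whether
the lower bound survives if cells may be rewritten. The best bound known in that
case was $\Omega(n/p^2)$.

We show that the answer depends on the alphabet $\Sigma$. It is yes when
$|\Sigma|\geq 3$: the complexity is $\Theta((n\log|\Sigma|)/p)$ for any number of
rewrites. It is no when $|\Sigma|=2$: a deterministic algorithm that writes each
cell at most twice uses space
$\Order\bigl(\log n+\frac np\cdot\frac{\log\log^*p}{\sqrt{\log^*p}}\bigr)$.

We also show that the saving on bits is at most logarithmic, by raising the
lower bound to $\Omega(n/(p\log p))$. Our lower bounds hold even for
exponentially small success probability.
\end{abstract}

\section{Introduction}

\textbf{Background and Motivations.}
An algorithm whose output is as large as its input needs a second stream to hold
that output. Several streams whose heads move independently can be much more
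powerful than one. Chen and Yap~\cite{cy91} sort with two read-write streams and
a logarithmic number of passes, and the lower bounds of Grohe, Hernich and
Schweikardt~\cite{ghs09}, Beame, Jayram and Rudra~\cite{bjr07}, and Beame and
Huynh~\cite{bh12} for read-write streams concern sublogarithmic numbers of
passes.

Fran\c{c}ois, Jain and Magniez~\cite{fjm14} obtained tradeoffs for many more
passes by keeping one input stream and one output stream, both unidirectional,
and restricting access to them. Their main subject is $\Reverse$, the problem of
producing the input backwards. With a read-only input and a write-only output,
they proved that $p$ passes on $n$ bits require space $\Omega(n/p)$, for error at
most $1/10$. This matches the naive algorithm. If one of the two streams is
read-write, they showed that the complexity is $\Theta(n/p^2)$.

Their write-only stream is subject to two restrictions: it cannot be read, and no
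cell can be written twice. The proof of the $\Omega(n/p)$ bound uses the second
one to charge every wrong write to the error of the algorithm. The first open
problem of~\cite{fjm14} asks whether the bound remains true without it. Their
results place the complexity between $\Omega(n/p^2)$ and $\Order(n/p)$, and to our
knowledge neither side has been improved since. Repeated passes on an unreadable
output were recently studied by Morrison Orozco, Sheffield and
Williams~\cite{msw26}, but in their model the input has random access, and the
output bits are flipped rather than overwritten.

\smallskip

\textbf{Our results.}
We answer this question for every alphabet. In Section~\ref{sec:three} we show
that rewriting is useless when $|\Sigma|\geq3$: space
$\Omega((n\log|\Sigma|)/p)$ is necessary, which is tight
(Theorem~\ref{theo_three}). The same proof extends the write-once bound
of~\cite{fjm14} on bits from error $1/10$ to error $1-2^{-n/40}$.

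In Section~\ref{sec:two} we show that the binary alphabet is an exception. We
give a deterministic algorithm that writes each cell at most twice and uses space
$\smallo(n/p)$ whenever $p\to\infty$ and $p=\smallo(n/\log n)$
(Theorem~\ref{theo_alg}). Hence the $\Omega(n/p)$ bound of~\cite{fjm14} is false
as soon as a single rewrite is allowed. The algorithm writes a $0$ and a $1$ in
most cells, and the input bit only decides which of the two comes last.

We then prove that binary algorithms need space $\Omega(n/(p\log p))$ for any
number of rewrites (Theorem~\ref{theo_two}). For instance, with polylogarithmic
space they need $n/\mathrm{polylog}(n)$ passes, while $\Order(\sqrt n)$ passes
suffice if the output can be read back~\cite{fjm14}. We do not determine the
exact binary complexity: the factor saved by rewriting lies between
$(\log^*p)^{1/2-\smallo(1)}$ and $\Order(\log p)$.

Several ingredients come from earlier work. We take from~\cite{fjm14} the idea of
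looking at the memory when the two heads cross. Recording a few configurations in
order to replay parts of an execution goes back to crossing
sequences~\cite{hennie65} and is common for read-write
streams~\cite{ghs09,bjr07,bh12}. Serving several positions with one stored sum,
and bounding this saving by decoding the positions in a suitable order, are ideas
from index coding~\cite{bbjk11}. Our two writes compare two numbers in the way a
decision list~\cite{rivest87} does. The hypercube in binary order is a standard
example in the theory of ordered graphs (see~\cite[Section~2.1]{fkmv18}), and we
iterate it in the spirit of the constructions of Davenport--Schinzel
sequences~\cite{hs86}. The proofs below are self-contained.

\section{Preliminaries}

Logarithms are in base $2$, and $\log^*x$ is the number of times one must apply
$\log$ to $x$ to reach a value at most $1$. We write $[n]=\{1,\dots,n\}$ and
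$\Reverse(w)=w[n]\cdots w[1]$ for $w\in\Sigma^n$. As in~\cite{fjm14}, the length
$n$ is known in advance, $|\Sigma|=\Order(n)$, and the space is at least
$\log n$. We also assume $2\leq p\leq n$.

\begin{definition}[RO/OW streaming algorithm]
A {\em $p$-pass RO/OW algorithm} with space $s$ has a memory of $s$ bits, a
read-only stream $X$ holding the input, and an initially empty stream $Y$. Each
cell holds one letter. Each stream has a head, which can advance by one cell or
be rewound to start a new pass. There are at most $p$ passes on the two streams
together. The algorithm cannot read $Y$, but it can write a letter in the cell
under the output head, replacing the previous content. Its output is the final
content of $Y$. It is {\em $k$-write} if it never writes more than $k$ times in
the same cell.
\end{definition}

The RO/WO algorithms of~\cite{fjm14} are the $1$-write RO/OW algorithms.
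Following that paper, we number the cells of $Y$ backwards. The goal is then
$Y[i]=X[i]$ for all $i$, with the input head moving from $1$ to $n$ and the output
head from $n$ to $1$. The naive algorithm transfers $\Order(n/p)$ letters with
each pair of passes, and uses space $\Order(\log n+(n\log|\Sigma|)/p)$.

The {\em success probability} $\delta$ of a randomized algorithm is taken over
its coins and a uniformly random input. Thus worst-case error $\varepsilon$ gives
$\delta\geq1-\varepsilon$. Our lower bounds allow non-uniform algorithms with
unlimited running time.

\smallskip

\textbf{Steps and traces.}
We may assume that the heads stay on cells $1,\dots,n$ and move one at a time.
The rewinds divide an execution into at most $p$ {\em phases}. During a phase,
the position $h$ of the input head never decreases and the position $i$ of the
output head never increases. A {\em step} is everything the algorithm does up to
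and including its next head movement, or until it halts. Only the last write of a
step matters, and we treat a step that never ends as halting.

A step of phase $t$ starts from a {\em configuration} $(t,h,i,M,X[h])$, where $M$
is the memory state. A configuration can be described with $\Order(s)$ bits. The
{\em date} of the step is $(t,h)$. The writes in a given cell occur in
lexicographic order of their dates.

No triple $(t,h,i)$ occurs twice in an execution, so we can draw the coins in
advance, independently for each triple. In our lower bounds we fix these coins so
that the output is correct on at least a fraction $\delta$ of the inputs. Each
step is then determined by its configuration.

\begin{definition}[Trace and replay]
Fix a partition of $[n]\times[n]$ into {\em regions}, such that $(h,i)$ never
returns during a phase to a region it has left. A {\em piece} of an execution
consists of the steps made in one phase and one region. The {\em trace} of the
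execution is the list of the first configurations of its pieces.

Let $\tau$ be a trace and let $w$ be any input. To {\em replay} $\tau$ on $w$,
start the algorithm from each configuration of $\tau$, and stop it when it halts
or leaves the phase or the region. The first step uses the letter recorded in the
configuration, and later steps read $w$. We call $w$ {\em good for $\tau$} if its
execution has trace $\tau$ and a correct output.
\end{definition}

When $w$ has trace $\tau$, the replay produces exactly the writes of the true
execution. The replay is also defined on all other inputs, which lets us study it
under the uniform distribution. Since $\tau$ has at most one configuration per
phase and region, two replayed writes in the same cell never have the same date.

\begin{fact}\label{fact_count}
Suppose that every execution has at most $K$ pieces, and that for every trace at
most a fraction $\eta$ of all inputs are good. Then
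$\delta\leq 2^{\Order(Ks)}\eta$.
\end{fact}
\begin{proof}
There are $2^{\Order(Ks)}$ traces, and every input with a correct output is good
for one of them.
\end{proof}

We also use the usual step behind martingale tail bounds such as
Azuma's~\cite{azuma67}.

\begin{fact}\label{fact_prod}
Let $w$ be uniform on $\Sigma^n$, and fix a total order on $[n]$. For each $i$,
let $F_i\geq0$ depend only on $w[i]$ and on the letters at earlier positions.
Suppose that for every value of these earlier letters, the average of $F_i$ over
$w[i]$ is at most $\gamma$. Then $\Exp\prod_iF_i\leq\gamma^n$.
\end{fact}
\begin{proof}
Average over the letters one at a time, from the last position to the first.
\end{proof}

\section{Reversal with an overwritable output stream}

\subsection{Complexity with three or more letters}\label{sec:three}

Once the trace is known, the last write in a cell can be predicted either from
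the letters on its left or from the letters on its right. So one of two
predictors is right on half of the cells. This is already too much when there
are at least three letters.

\begin{theorem}\label{theo_three}
Let $q=|\Sigma|\geq2$. Consider a $p$-pass randomized RO/OW algorithm for
$\Reverse$ on $\Sigma^n$ with space $s$ and success probability $\delta$. If
$q\geq3$, or if the algorithm is $1$-write, then
$$\delta\leq 2^{\Order(ps)}\,q^{-n/20}.$$
In particular, $s=\Omega((n\log q)/p)$ whenever $\delta\geq q^{-n/40}$.
\end{theorem}

\begin{proof}
We use the three regions $h<i$, $h=i$ and $h>i$. During a phase, $i-h$ decreases
at every step. There are therefore at most $3p$ pieces, and a piece in the region
$h=i$ is a single step.

Fix a trace $\tau$ and replay it on $w$. Let $\lambda_i(w)$ be the letter of the
latest write in cell $i$ among the pieces in the first two regions. Let
$\rho_i(w)$ be the same for the third region. Each is $\bot$ if there is no such
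write.

The value $\lambda_i(w)$ depends only on $w[1],\dots,w[i-1]$. Indeed, a piece in
the first region can write in cell $i$ only before its input head reaches
position $i$, and a piece in the second region uses only its recorded letter.
Likewise, $\rho_i(w)$ depends only on $w[i+1],\dots,w[n]$. A piece in the third
region starts at some $(h_0,i_0)$ with $h_0>i_0$. It writes only in cells at most
$i_0$ and reads only positions at least $h_0$.

If $w$ is good for $\tau$, then $w[i]\in\{\lambda_i(w),\rho_i(w)\}$ for all $i$.
Hence $\lambda$ or $\rho$ is right on at least $n/2$ cells. We bound the
probability of this event for $\lambda$. The bound for $\rho$ is the same, with
the order of the positions reversed.

Suppose that $q\geq3$. Set $F_i=q-1$ if $\lambda_i(w)=w[i]$, and $F_i=1$
otherwise. Fact~\ref{fact_prod} applies with $\gamma=2(q-1)/q$. By Markov's
inequality, $\lambda$ is right on at least $n/2$ cells with probability at most
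$$\frac{\gamma^n}{(q-1)^{n/2}}=\left(\frac{4(q-1)}{q^2}\right)^{n/2}\leq q^{-n/20}.$$
The last inequality follows from $(9/8)^{10}>3$ for $q=3$, from $(4/3)^{10}>4$
for $q=4$, and from $4/q\leq q^{-1/10}$ for $q\geq5$.

Suppose instead that the algorithm is $1$-write. On a good input, each of
$\lambda_i(w)$ and $\rho_i(w)$ is then either $w[i]$ or $\bot$. Set $F_i=q$ if
$\lambda_i(w)=w[i]$, $F_i=1$ if $\lambda_i(w)=\bot$, and $F_i=0$ otherwise. Now
$\gamma=1$. So the probability that $\lambda$ is right on at least $n/2$ cells and
equals $\bot$ on the others is at most $q^{-n/2}$.

In both cases Fact~\ref{fact_count} applies with $K=3p$ and $\eta=2q^{-n/20}$.
\end{proof}

\subsection{Complexity with two letters}\label{sec:two}

On bits, a predictor that is right half of the time is not surprising, and the
previous argument gives nothing once cells can be rewritten. We first show that
its conclusion fails too, and then prove that it fails by at most a logarithmic
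factor.

\smallskip

\textbf{Algorithm.}
We give each input bit $x$ two labels $a,b\in\{0,\dots,d-1\}$ such that
$b\equiv a+x\pmod d$. We write a $0$ in its cell at time $a$ and a $1$ at time
$b$, with the $1$ first in case of a tie. Unless $a=d-1$, the last write is $x$.
No pass has to know both labels. This freedom lets us choose labels that are
cheap to maintain while the heads move, so that one register serves many parts of
the output in a single pass.

The labels are given by linear forms with integer coefficients in variables
$x_1,\dots,x_N$. We write $f[z]$ for the coefficient of $x_z$ in a form $f$.

\begin{definition}[Track and scheme]
A {\em track} is a nonempty sequence $(y_1,f_1),\dots,(y_m,f_m)$ of {\em targets}
$N\geq y_1>\dots>y_m\geq1$ and linear forms $f_k$, together with {\em cut points}
$0\leq h_1\leq\dots\leq h_m\leq N$, such that $f_{k+1}-f_k$ involves only
variables $x_z$ with $h_k<z\leq h_{k+1}$.

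An {\em $(N,g)$-scheme} consists of $g$ tracks called A-tracks and $g$ tracks
called B-tracks. Every $y\in[N]$ is a target of exactly one A-track and exactly
one B-track, and the corresponding forms $a_y$ and $b_y$ satisfy $b_y-a_y=x_y$.
\end{definition}

To use a scheme, cut a segment of $Nc$ input bits into $N$ {\em chunks}
$x_1,\dots,x_N\in\{0,1\}^c$, and evaluate the forms coordinatewise modulo $d$. We
{\em run} a track with one register in $\Z_d^c$, as follows. A first pass on $X$
computes the value of $f_1$. We then start a pass on each stream. For
$k=1,\dots,m$, the output head advances to chunk $y_k$ and crosses it while the
register holds the value of $f_k$. After that, if $k<m$, the input head advances
over chunks $h_k+1,\dots,h_{k+1}$ and we add the value of $f_{k+1}-f_k$ to the
register. Running a track takes three passes, however many targets it has.

\begin{theorem}\label{theo_alg}
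For all $n$ and $4\leq p\leq n$, $\Reverse$ on $\{0,1\}^n$ has a deterministic
$p$-pass $2$-write RO/OW algorithm, uniform in $n$ and $p$, with space
$$\Order\left(\log n+\frac np\cdot\frac{\log\log^*p}{\sqrt{\log^*p}}\right).$$
\end{theorem}

\begin{proof}
For $p$ below an absolute constant we use the naive algorithm. Otherwise,
consider the $(N_k,g_k)$-schemes of Lemma~\ref{lem_scheme} below. Let $k$ be the
largest index with $N_k\leq\log\log p$, and put $(N,g)=(N_k,g_k)$. Since
$\log\log p<N_{k+1}$, we have $\log^*p\leq k+5$. Thus
$N/g=1+k/2=\Omega(\log^*p)$.

Let $d=\lceil\sqrt{\log^*p}\,\rceil\geq2$, so that $g=\Order(N/d^2)$. The scheme
can be computed and stored modulo $d$ in space
$N^{\Order(1)}\log d=\Order(\log n)$. By Lemma~\ref{lem_segment}, we can copy a
segment of $Nc$ bits with $\Order(dg+N/d)$ passes. This is at most $\kappa N/d$
for an absolute constant $\kappa$.

Let $R=\lfloor pd/(\kappa N)\rfloor$. As $p$ is large and $N\leq\log\log p$, we
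have $R\geq pd/(2\kappa N)$. Let $c=\lceil n/(RN)\rceil\leq1+2\kappa n/(pd)$. We
pad the input with virtual zeros, whose writes are skipped, and cut it into $R$
segments of $Nc$ bits. Copying the segments one after the other takes at most
$R\kappa N/d\leq p$ passes. Every counter has $\Order(\log n)$ bits, so the space
is
$$\Order(\log n+c\log d)=\Order\left(\log n+\frac np\cdot\frac{\log d}{d}\right).\qedhere$$
\end{proof}

We now prove the two lemmas, starting with the treatment of one segment. Fix an
offset $r\in\Z_d$. The {\em labels} $a,b\in\{0,\dots,d-1\}$ of a bit of chunk $y$
are the corresponding coordinates of $a_y+r$ and $b_y+r$ modulo $d$. The bit is
{\em exceptional} if $a=d-1$.

For each A-track, list the bits of its target chunks in the order in which the
output head meets them. Cut this list into {\em batches} from its beginning,
closing a batch as soon as it has $dc$ bits, or it has $c$ exceptional bits, or
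the list ends.

\begin{lstlisting}[caption={RO/OW streaming algorithm for one segment},label=alg,captionpos=t,float,mathescape]
Choose $r\in\Z_d$ such that at most $Nc/d$ bits are exceptional
For $\ell=0$ to $d-1$
    Run every B-track, writing $1$ in each cell whose label $b$ is $\ell$
    If $\ell<d-1$ then
        Run every A-track, writing $0$ in each cell whose label $a$ is $\ell$
For each batch
    Run its A-track without writing, and record the exceptional positions of the batch
    Read the bits at these positions      // one pass on $X$
    Write them in their cells      // one pass on $Y$
\end{lstlisting}

\begin{lemma}\label{lem_segment}
Let $d\geq2$ and $c\geq1$. Given an $(N,g)$-scheme modulo $d$,
Algorithm~\ref{alg} copies a segment of $Nc$ bits from $X$ to $Y$ and writes
exactly twice in each of its cells. It makes $\Order(dg+N/d)$ passes, and uses
$\Order(c\log d)$ bits and $\Order(1)$ counters in addition to the scheme.
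\end{lemma}

\begin{proof}
Consider a bit $x$ with labels $a$ and $b$. By the definition of a scheme,
$b\equiv a+x\pmod d$. If the bit is not exceptional, then $a\leq d-2$, so $b=a+x$
as integers. When $x=0$, the cell receives $1$ and then $0$, both in round
$\ell=a$. When $x=1$, it receives $0$ in round $a$ and $1$ in round $a+1$. If the
bit is exceptional, the cell receives $1$ in round $b$, and then $x$ when its
batch is processed. In every case there are two writes and the second is correct.

Each bit is exceptional for exactly one value of $r$, so a suitable offset
exists. We find it by trying the $d$ values in turn, each time running all
A-tracks without writing and counting the exceptional bits. This takes
$\Order(dg)$ passes, and so does the loop on $\ell$. At most $N/d$ batches have
$dc$ bits, at most $N/d$ have $c$ exceptional bits, and $g$ batches end a list.
Each batch takes $\Order(1)$ passes, which gives the claimed total.

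The register has $\Order(c\log d)$ bits. The end of a batch is found while its
track is run, and is kept in a counter. We record the exceptional positions of
the batch by their successive gaps in the list, starting from the beginning of
the batch. There are at most $c$ gaps, of sum at most $dc$. As in Golomb's
code~\cite{golomb66}, we store the quotient of each gap by $d$ in unary and the
remainder in binary. This takes $\Order(c\log d)$ bits in total, and the values
read from $X$ take at most $c$ more.
\end{proof}

It remains to build schemes whose tracks have many targets on average. Adding the
same form to all the forms of a scheme gives another scheme. We take many copies
of a scheme, and use this freedom in each copy to create new targets without
creating new tracks.

\begin{lemma}\label{lem_scheme}
For every $k\geq0$ there is an $(N_k,g_k)$-scheme with $N_k/g_k=1+k/2$ and
$\log^*N_k\leq k+2$. It can be computed modulo $d$ in space
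$\Order(N_k^{\Order(1)}\log d)$.
\end{lemma}

\begin{proof}
The A-track $(1,0)$ and the B-track $(1,x_1)$ form a $(1,1)$-scheme. We show how
to turn an $(N,g)$-scheme into an $(N',g')$-scheme with
\begin{equation}\label{eq_rec}
N'=2^gN+g2^{g-1}\qquad\text{and}\qquad g'=g2^g.
\end{equation}

\emph{Positions.}
Place $2^g$ copies $C_0,\dots,C_{2^g-1}$ of the scheme from left to right, each
on its own interval of $N$ positions and with its own variables. In each copy,
number the A-tracks and the B-tracks from $0$ to $g-1$. We view the indices of the
copies as the vertices of a hypercube. It has an edge $e=(u,u')$ of
{\em direction} $j\in\{0,\dots,g-1\}$ whenever bit $j$ of $u$ is $0$ and
$u'=u+2^j$. For each such edge, insert a new position $y_e$ in the gap between
$C_u$ and $C_{u+1}$. There are now $N'$ positions, which we number from left to
right. The {\em span} of $e$ is the interval from the first position of $C_u$ to
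the last position of $C_{u'}$.

We claim that for every position $z$, the edges whose span contains $z$ form a
forest. Suppose that they contain a cycle, and let $(u,u')$ be an edge of this
cycle with the largest direction $j$. A vertex has only one edge in each
direction, so the other cycle edges at $u$ and at $u'$ have directions smaller
than $j$. The first of them joins two indices that agree with $u$ on all bits
from $j$ upwards. The second joins two indices that agree with $u'$ on these
bits. The first two indices are therefore smaller than the last two, and the
spans of the two edges are disjoint. They cannot both contain $z$, which proves
the claim.

\emph{Forms.}
For an edge $e=(u,u')$ of direction $j$, let $\alpha_e$ be the first form of
A-track $j$ of $C_u$, and let $\beta_e$ be the last form of B-track $j$ of
$C_{u'}$. On a forest, any prescribed integer differences along the edges are
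realized by integer values on the vertices. So, separately for each position $z$,
we can choose integers $\mu_u[z]$ such that
$$\mu_{u'}[z]-\mu_u[z]=(x_{y_e}+\alpha_e-\beta_e)[z]
\quad\text{for every edge $e=(u,u')$ whose span contains $z$.}$$
This defines a form $\mu_u$ in all $N'$ variables for each copy. By construction,
the form
$$\sigma_e=(\mu_{u'}+\beta_e)-(\mu_u+\alpha_e)-x_{y_e}$$
involves no variable in the span of $e$. Write $\sigma_e=\sigma_e^-+\sigma_e^+$,
where $\sigma_e^-$ involves only positions to the left of $C_u$, and $\sigma_e^+$
only positions to the right of $C_{u'}$.

We now add $\mu_u$ to every form of $C_u$, for all $u$. Then, for each edge
$e=(u,u')$ of direction $j$, we make $y_e$ the new first target of A-track $j$ of
$C_u$ and the new last target of B-track $j$ of $C_{u'}$, with the forms
$$a_{y_e}=\mu_u+\alpha_e+\sigma_e^-\qquad\text{and}\qquad
b_{y_e}=\mu_{u'}+\beta_e-\sigma_e^+.$$

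\emph{Verification.}
We have $b_{y_e}-a_{y_e}=x_{y_e}$ by the definition of $\sigma_e$. For an old
position $y$, the difference $b_y-a_y$ is unchanged. Each track receives at most
one new target. Its targets still decrease, because $y_e$ lies to the right of
$C_u$ and to the left of $C_{u'}$.

The differences between consecutive old forms of a track are unchanged, and we
keep the old cut points, translated along with their copy. In an extended
A-track, the new first difference is $-\sigma_e^-$. It involves only positions to
the left of the copy, so we can give the new target the cut point $0$. In an
extended B-track, the new last difference is $-\sigma_e^+$. It involves only
positions to the right of the copy, so we can give the new target the cut point
$N'$. We have thus obtained an $(N',g')$-scheme.

\emph{Size.}
Equation~\eqref{eq_rec} gives $N'/g'=N/g+1/2$. Since $g\leq N$, it also gives
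$N'\leq2^N\cdot3N/2\leq4^N$, and so $\log(4N')\leq4N$. By induction,
$\log^*(4N_k)\leq k+2$. Finally, the construction only adds and subtracts
coefficients while traversing forests, so it can be carried out modulo $d$ on
tables of size polynomial in $N_k$.
\end{proof}

\smallskip

\textbf{Lower bound.}
We refine the proof of Theorem~\ref{theo_three}. With smaller regions, the writes
in a cell come from $\Order(\log p)$ disjoint intervals of the input. Revealing
the input in a suitable random order shows us a random half of these sources
before we see the cell itself. The latest visible write may be uncorrelated with
the cell, as the analysis of Algorithm~\ref{alg} suggests. We therefore use the
latest two.

\begin{theorem}\label{theo_two}
Every $p$-pass randomized RO/OW algorithm for $\Reverse$ on $\{0,1\}^n$ with
space $s$ has success probability
$$\delta\leq2^{\Order(ps\log p)}\exp(-n/288).$$
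In particular, $s=\Omega(n/(p\log p))$ whenever $\delta\geq\exp(-n/576)$.
\end{theorem}

\begin{proof}
We identify the two letters with $+1$ and $-1$. Let $J=\lceil\log(4p)\rceil$. If
$2^J>n$, then $p>n/8$ and the bound is trivial. Otherwise, cut $[n]$ into $2^J$
nonempty intervals of length at most $\lceil n/2^J\rceil\leq n/(2p)$. Take them
as the leaves of a complete binary tree of depth $J$, and identify each node with
the union of the leaves below it. We write $\bar u$ for the sibling of a node
$u$.

The regions for $(h,i)$ are the rectangles $\bar u\times u$, for all nodes $u$
other than the root, and the squares $v\times v$, for all leaves $v$. They
partition $[n]\times[n]$. Since $h$ and $i$ are monotone during a phase, a phase
never returns to a rectangle it has left. Moreover, a phase meets at most one
square $v\times v$ with $v$ a node of a given depth. Indeed, moving between two
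such squares would make $h$ and $i$ both increase or both decrease. As
$\bar u\times u$ lies in the square of the parent of $u$, a phase has at most
$2J+1$ pieces.

Fix a trace $\tau$. Call a cell {\em clean} if $\tau$ has no configuration in the
square of the leaf containing that cell. Each phase meets the square of at most
one leaf, so at least $n-p\cdot n/(2p)=n/2$ cells are clean.

Let $i$ be a clean cell, and let $u$ be one of the $J$ nodes other than the root
that contain $i$. Replay on an input $w$ the pieces of $\tau$ in the region
$\bar u\times u$. The {\em proposal} of $u$ for $i$ is the date and the letter of
their latest write in cell $i$, if there is one. It depends only on the letters
of $w$ in $\bar u$. If $w$ is good for $\tau$, all writes in cell $i$ come from
these $J$ regions. In that case $i$ has at least one proposal, and the latest
proposal has letter $w[i]$.

We now choose a random order $\pi$ on $[n]$. At each internal node, an
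independent fair coin decides which child comes entirely before the other. Inside
a leaf we use the natural order. The proposal of $u$ is {\em visible} if $\bar u$
comes before $u$. For a fixed cell, the proposals are visible independently, each
with probability $1/2$.

For a clean cell $i$, let $v_1$ and $v_2$ be the letters of its latest and second
latest visible proposals, a missing letter being $0$. Set
$\varphi_i^\pi(w)=2v_1-v_2$. For the other cells, set $\varphi_i^\pi(w)=0$. Then
$|\varphi_i^\pi(w)|\leq3$, and $\varphi_i^\pi(w)$ depends only on the letters that
come before $i$ in $\pi$. Define
$$Z^\pi(w)=\sum_{i=1}^nw[i]\,\varphi_i^\pi(w)\qquad\text{and}\qquad
Z(w)=\Exp_\pi Z^\pi(w).$$

Suppose that $w$ is good for $\tau$. Apply Lemma~\ref{lem_two} below to the
letters of the proposals for a clean cell $i$, listed from the latest to the
earliest. The first of them is $w[i]$, so
$\Exp_\pi(w[i]\varphi_i^\pi(w))\geq1/2$. Hence $Z(w)\geq n/4$.

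Suppose now that $w$ is uniform, and let $\theta=1/36$. For a fixed $\pi$, the
average of $F_i=\exp(\theta w[i]\varphi_i^\pi(w))$ over $w[i]$ is
$\cosh(\theta\varphi_i^\pi(w))\leq\exp(9\theta^2/2)$. Jensen's inequality and
Fact~\ref{fact_prod} give
$$\Exp_w\exp(\theta Z(w))\leq\Exp_\pi\Exp_w\exp(\theta Z^\pi(w))
\leq\exp(9\theta^2n/2).$$
By Markov's inequality, the fraction of inputs that are good for $\tau$ is at most
$$\exp(9\theta^2n/2-\theta n/4)=\exp(-n/288).$$
We conclude by Fact~\ref{fact_count} with $K=(2J+1)p$.
\end{proof}

\begin{lemma}\label{lem_two}
Let $z_1,\dots,z_m\in\{-1,+1\}$ with $m\geq1$. Keep each term independently with
probability $1/2$. Let $v_1$ and $v_2$ be the first and second terms kept, a
missing term being $0$. Then $\Exp(z_1(2v_1-v_2))\geq1/2$.
\end{lemma}

\begin{proof}
The $k$-th term is the first one kept with probability $2^{-k}$, and the second
one kept with probability $(k-1)2^{-k}$. Therefore
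$$\Exp(z_1(2v_1-v_2))=\sum_{k=1}^mz_1z_k\,\frac{3-k}{2^k}
\geq1-\frac14-\sum_{k\geq4}\frac{k-3}{2^k}=\frac12.\qedhere$$
\end{proof}

\section*{Open problems}

Theorems~\ref{theo_alg} and~\ref{theo_two} leave a gap on the binary alphabet.
Is the factor saved by rewriting bounded by a function as slow as a power of
$\log^*p$? A first step would be to decide whether every $(N,g)$-scheme satisfies
$N/g=\Order(1+\log^*N)$. Schemes with a much larger ratio would give better
algorithms through Lemma~\ref{lem_segment}.

We also know that two writes per cell are asymptotically better than one on
bits, but not whether further writes are better than two.

\end{document}
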